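\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\mw}{\operatorname{mw}}

\title{Radius-one merge-width and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merge-width is a family of graph parameters, one for each radius, that unifies twin-width with the
parameters of sparse graph theory. Bonamy and Geniet proved that graphs of bounded radius-two merge-width
are $\chi$-bounded, and left open whether radius one is enough. We show that it is not, and we find the exact
threshold: the graphs with radius-one merge-width at most $k$ are $\chi$-bounded if and only if $k\le 3$.
In contrast, for every $k$ their fractional chromatic number is bounded by a function of their clique number.
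\end{abstract}

\section{Introduction}

Graphs here are finite, simple and non-null. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and
clique number of $G$, and $|G|$ for its number of vertices. A {\em hole} is an induced cycle with at least four
vertices. A class of graphs closed under taking induced subgraphs is {\em $\chi$-bounded} if some function $f$
satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$.

Which ways of building a graph keep its chromatic number tied to its clique number? Graphs of bounded degeneracy
have bounded chromatic number. Among dense graphs, Bonnet, Geniet, Kim, Thomass\'e and
Watrigant~\cite{twinwidth} proved that those of bounded twin-width are $\chi$-bounded, and Bourneuf and
Thomass\'e~\cite{polytwin} made the bound polynomial. Dreier and Toru\'nczyk~\cite{mergewidth} introduced the
following common generalization of these two ways of building graphs.

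A {\em construction sequence} for $G$ maintains a partition of $V(G)$ into {\em parts}, and a set of
{\em resolved} pairs of distinct vertices. At the start all parts are singletons and no pair is resolved.
Each step does one of two things:
\begin{itemize}
\item it {\em merges} two parts, replacing them by their union; or
\item it {\em resolves} two parts $A,B$ (possibly equal), so that every pair with one end in $A$ and the other
in $B$ becomes resolved. This is permitted only if the newly resolved pairs are all edges of $G$, or all
non-edges.
\end{itemize}
At the end there must be only one part, and every pair must be resolved. The {\em radius-$r$ width} of the
sequence is the least $k$ such that, at all times and from every vertex, at most $k$ parts can be reached by
paths of at most $r$ resolved pairs. The {\em radius-$r$ merge-width} $\mw_r(G)$ is the minimum radius-$r$
width of a construction sequence for $G$. Restricting a sequence to a subset of the vertices shows that $\mw_r$
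does not increase when we pass to an induced subgraph.

We shall be concerned with $r=1$. Let us say that $v$ {\em sees} a part $A$ if $v\in A$, or some pair $uv$ with
$u\in A$ is resolved. Thus the radius-one width is the largest number of parts that a vertex ever sees at one
time, its own part included.

Bonamy and Geniet~\cite{bonamygeniet} proved:

\begin{thm}\label{radiustwo}
For every $k\ge 1$, the class of graphs $G$ with $\mw_2(G)\le k$ is $\chi$-bounded.
\end{thm}

They left open the following.

\begin{thm}\label{question}
{\bf Question:} Is it true that for every $k\ge 1$, the class of graphs $G$ with $\mw_1(G)\le k$ is
$\chi$-bounded?
\end{thm}

There was reason to hope so. Radius-one merge-width is the member of the family that corresponds to degeneracy,
and in a sparse graph degeneracy alone bounds the chromatic number. Nevertheless the answer is no, and we can say
precisely for which $k$ the statement holds. Our main result is:

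\begin{thm}\label{main}
Let $k\ge 1$ be an integer. The class of graphs $G$ with $\mw_1(G)\le k$ is $\chi$-bounded if and only if
$k\le 3$.
\end{thm}

Each half of this will be proved in a more explicit form. On the negative side, it does not help to exclude
finitely many holes of length more than four:

\begin{thm}\label{four}
For all integers $c,g\ge 1$ there is a triangle-free graph $G$ with $\mw_1(G)\le 4$ and $\chi(G)>c$, in which
every hole has length either four or more than $g$.
\end{thm}

\begin{thm}\label{three}
Every graph $G$ with $\mw_1(G)\le 3$ and clique number $\omega$ satisfies $\chi(G)\le 12^{\omega-1}\omega!$.
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{four} and \ref{three}.}\ \
When $k\le 3$, \ref{three} provides a bounding function. When $k\ge 4$, by \ref{four} the class contains graphs
with clique number two and arbitrarily large chromatic number. This proves \ref{main}.~\bbox

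The fractional version of \ref{question} does have a positive answer. The {\em fractional chromatic number}
$\chi_f(G)$ is the least $x$ for which there is a random stable set of $G$ containing each vertex with
probability at least $1/x$.

\begin{thm}\label{fractional}
Every graph $G$ with $\mw_1(G)\le k$ and clique number $\omega$ satisfies
$\chi_f(G)\le (ek^2)^{\omega-1}\omega!$.
\end{thm}

Consequently, for fixed $k$ and $\omega$, the chromatic number is at most logarithmic in the number of vertices.
The graphs that we use for \ref{four} are enormous, but a second construction comes within one logarithm of this
bound:

\begin{thm}\label{growth}
Let $h(n)$ be the maximum of $\chi(G)$ over all triangle-free graphs $G$ with $|G|\le n$ and $\mw_1(G)\le 4$. Then
$$(1/3-o(1))\log_2\log_2 n\le h(n)\le 87\ln n+1.$$
\end{thm}

Both constructions take the arc graph of an ordered graph, and both rely on the same property of the ordering.
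We describe that property and prove \ref{four} in section 2, and give the second construction in section 3.
Section 4 contains a decomposition that is valid for every $k$. From it we derive \ref{three} in section 5, and
\ref{fractional} and \ref{growth} in section 6.

\section{Thin orderings}

An {\em ordered graph} is a graph with a linear order $<$ on its vertex set. If $D$ is an ordered graph with at
least one edge, its {\em arc graph} $\delta(D)$ has vertex set $E(D)$, where $xy$ and $yz$ are adjacent whenever
$x<y<z$, and no other pairs are adjacent. The arc graphs of complete graphs are the familiar shift graphs.
For $y\in V(D)$, let $E_y$ be the set of edges of $D$ whose later end is $y$.

We need the following standard facts (for the first, see Harner and Entringer~\cite{arc}).

\begin{thm}\label{arcfacts}
Let $D$ be an ordered graph with at least one edge. Then
\begin{itemize}
\item $\chi(\delta(D))\ge \log_2\chi(D)$;
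\item $\delta(D)$ is triangle-free; and
\item if $D$ has girth more than $g$, then every hole of $\delta(D)$ of length at most $g$ has length four.
\end{itemize}
\end{thm}
\Proof
Given a colouring of $\delta(D)$, assign to each $y\in V(D)$ the set of colours used on $E_y$. If $xy\in E(D)$
and $x<y$, then the colour of $xy$ is used on $E_y$ and not on $E_x$. So this is a colouring of $D$, and the
first statement follows.

For the second, regard the edges of $D$ as intervals of the order. Two are adjacent only when one ends where the
other begins, and this cannot hold for all pairs among three intervals.

For the third, let $e_1,\ldots,e_m$ be the vertices in order of a hole with $m\le g$, and let $x_i$ be the common
end of $e_i,e_{i+1}$, reading subscripts modulo $m$. The edges $e_i$ with $x_{i-1}\ne x_i$ form a closed trail of
$D$ of length at most $g$, and so there are none. Hence $e_1,\ldots,e_m$ all have a common end. The edges incident
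with one vertex of $D$ induce a complete bipartite subgraph of $\delta(D)$, and so $m=4$. This proves
\ref{arcfacts}.~\bbox

Let us say an ordered graph is {\em thin} if whenever $x<y<z$ and $x$ is adjacent to both $y$ and $z$, every
neighbour of $y$ is earlier than $z$. In other words, as we sweep through the order, we finish with each later
neighbour of $x$ before we meet the next one. The following is the reason for the definition.

\begin{thm}\label{thinwidth}
If $D$ is a thin ordered graph with at least one edge, then $\mw_1(\delta(D))\le 4$.
\end{thm}
\Proof
We may assume that $V(D)=\{1,\ldots,n\}$ in the natural order. Our construction sequence has $n$ rounds. Along
the way, vertices of $D$ will be {\em retired}. We denote by $Z$ the union of the sets $E_x$ over all retired $x$;
when nonempty, $Z$ will be a single part. Round $t$ is as follows, where we omit all operations on empty sets.
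\begin{itemize}
\item For each edge $xt\in E_t$, resolve the parts $\{xt\}$ and $E_x$.
\item Merge the members of $E_t$ into one part.
\item Retire each $x\le t$ that is not yet retired and has no neighbour later than $t$, merging $E_x$ into $Z$.
\end{itemize}
After round $n$ every vertex is retired, so $Z=E(D)$, and we finish by resolving $Z$ with itself.
\\
\\
(1) {\em This is a construction sequence for $\delta(D)$.}
\\
\\
Let $xt\in E_t$. At the start of round $t$, the set $\{xt\}$ is a part. So is $E_x$, if it is nonempty, because
it was formed in round $x$, and $x$ has not been retired since it is adjacent to $t$. Every member of $E_x$ is
adjacent to $xt$, so resolving these two parts is permitted. Each edge of $\delta(D)$ is resolved by some such
step, and so the final step resolves only non-edges. This proves (1).
\\
\\
(2) {\em No vertex of $\delta(D)$ ever sees more than four parts.}
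\\
\\
After round $n$ there is only one part. Let $xy\in E(D)$ with $x<y$, and consider some moment in round $t$.
Every vertex of $\delta(D)$ that forms a resolved pair with $xy$ either belongs to $E_x$, or is an edge $yz$ with
$y<z\le t$. Those of the first kind all lie in one part.

If $y$ has a neighbour $z$ with $y<z\le t$, choose the latest such $z$, and let $z'$ be any other neighbour of $y$
with $y<z'<z$. Since $D$ is thin, $z'$ has no neighbour later than $z-1$. Hence $z'$ was retired by the end of
round $z-1$, and so $yz'\in Z$. Thus the only parts that $xy$ can see are its own part, the part including $E_x$,
the part containing $yz$, and $Z$. This proves (2).

\bigskip
Together, (1) and (2) prove \ref{thinwidth}.~\bbox

It remains to find thin graphs with large chromatic number. Tutte's classical construction~\cite{descartes}, in
its version for large girth (see~\cite{kostochka}), already has the property. We need a theorem of Erd\H{o}s and
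Hajnal~\cite{erdoshajnal}:

\begin{thm}\label{hypergraph}
For all integers $r\ge 2$ and $c,g\ge 1$ there is a finite $r$-uniform hypergraph, whose incidence graph has
girth more than $g$, such that every assignment of $c$ colours to its vertices makes some hyperedge monochromatic.
\end{thm}

\begin{thm}\label{tutte}
For all integers $c\ge 2$ and $g\ge 1$ there is a thin ordered graph with chromatic number at least $c$ and girth
more than $g$.
\end{thm}
\Proof
We use induction on $c$; for $c=2$ a single edge will do. Let $D$ satisfy the statement for $c$, and take a
hypergraph as in \ref{hypergraph} with $r=|D|$, with vertex set $X$. For each hyperedge $h$ take a new copy $D_h$
of $D$, and add a perfect matching between $h$ and $V(D_h)$. Let $D'$ be the graph obtained, in which $X$ is
stable. Order it by putting $X$ first, followed by the copies one after another, each in its own order.

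If $D'$ were $c$-coloured, some hyperedge $h$ would be monochromatic, and then $D_h$ would be coloured with $c-1$
colours. So $\chi(D')\ge c+1$.

Suppose that $D'$ has a cycle of length at most $g$. It meets $X$, say in $x_1,\ldots,x_m$ in order, and between
$x_i$ and $x_{i+1}$ it lies in some copy $D_{h_i}$. Each vertex of $X$ has at most one neighbour in each copy, so
$m\ge 2$ and $h_{i-1}\ne h_i$ for each $i$. Then $x_1,h_1,\ldots,x_m,h_m,x_1$ is a closed trail of the incidence
graph, of length $2m\le g$, which is impossible.

Finally, let $x<y<z$, with $x$ adjacent to $y$ and $z$. Then $y$ lies in some copy, and every neighbour of $y$
lies in that copy or in $X$. If $x\in X$ then $z$ lies in a later copy, and so is later than all neighbours of
$y$. If $x\notin X$ then $x,y,z$ lie in the same copy, and the same conclusion holds because $D$ is thin and $X$
comes first. Hence $D'$ is thin. This proves \ref{tutte}.~\bbox

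\noindent{\bf Proof of \ref{four}.}\ \
By \ref{tutte} there is a thin ordered graph $D$ with $\chi(D)>2^c$ and girth more than $g$. By \ref{arcfacts}
and \ref{thinwidth}, $\delta(D)$ has all the required properties. This proves \ref{four}.~\bbox

\section{Smaller examples}

If we do not ask for large girth, there are much smaller thin graphs with large chromatic number. We use layers
of rapidly changing size, with each vertex joined to one vertex in each previous layer. Layered constructions of
this type go back to Pyber, R\"odl and Szemer\'edi~\cite{prs}, and were used for chromatic number by Janzer,
Steiner and Sudakov~\cite{jss}. To make ours thin, we arrange the layers along the branches of a tree.

\begin{thm}\label{small}
Let $c\ge 1$ and $d>2c(\ln(2c)+2)$ be integers. Then there is a thin ordered graph $D$ with $\chi(D)>c$ and
$|D|\le (2d+1)^{d^3}$.
\end{thm}
\Proof
Let $M=2d+1$, and let $s_j=M^{d-j}$ for $1\le j\le d$. We construct a rooted tree with levels $1,\ldots,d$, and
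for each node $\nu$ at level $j$, a stable set $X_\nu$ of $s_j$ vertices. These sets will partition $V(D)$. Each
vertex of $X_\nu$ will have exactly one neighbour in $X_\mu$ for each proper ancestor $\mu$ of $\nu$, and there
will be no other edges.

Begin with a root at level one. Suppose that we have constructed a node $\nu_j$ at level $j<d$, and let
$\nu_1,\ldots,\nu_j$ be the path to it from the root. For $1\le i\le j$, let $U_i$ be the set of vertices in
$X_{\nu_i}$ with no neighbour in $X_{\nu_{i+1}}\cup\cdots\cup X_{\nu_j}$. Then
$$|X_{\nu_i}\setminus U_i|\le s_{i+1}+\cdots+s_j\le \frac{s_i}{M-1}=\frac{s_i}{2d},$$
and in particular $|U_i|\ge s_i/2\ge s_{j+1}$. Fix a cyclic order of each $U_i$. For every
$(u_1,\ldots,u_j)\in U_1\times\cdots\times U_j$, give $\nu_j$ a child, whose set consists of new vertices
$x_0,\ldots,x_{s_{j+1}-1}$. For $1\le i\le j$ and each $m$, join $x_m$ to the vertex $m$ places after $u_i$ in
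$U_i$. This completes the construction.

Each node has at most $M^{d^2}$ children, so
$$|D|\le d\,M^{d^2(d-1)}M^{d-1}\le M^{d^3}.$$
Order $D$ by listing the sets $X_\nu$ in a depth-first order of the tree, with each node before its descendants.
\\
\\
(1) {\em $D$ is thin.}
\\
\\
Let $x<y<z$, where $x$ is adjacent to $y\in X_\mu$ and to $z\in X_\nu$. Distinct vertices of $X_\mu$ have no
common earlier neighbour, so $\mu\ne\nu$. From the definition of the sets $U_i$, the node $\nu$ is not a
descendant of $\mu$. Hence $\nu$ comes after all ancestors and descendants of $\mu$, and so $z$ is later than
every neighbour of $y$. This proves (1).

\bigskip
Suppose that $D$ has a $c$-colouring, and let $\theta=\ln(2c)+1$. Given a path $\nu_1,\ldots,\nu_j$ from the root,
let $p_i(a)$ be the proportion of $X_{\nu_i}$ that has colour $a$. We say $a$ is {\em heavy at $j$} if
$p_1(a)+\cdots+p_j(a)\ge\theta$. (No colour is heavy at $0$.)
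\\
\\
(2) {\em If $1\le j<d$, then $\nu_j$ has a child $\nu_{j+1}$ such that at most half the vertices of
$X_{\nu_{j+1}}$ have colours that are heavy at $j$.}
\\
\\
Choose the child uniformly at random, and fix $m$. The neighbours of $x_m$ in $U_1,\ldots,U_j$ are independent
and uniformly distributed. The proportion of $U_i$ with colour $a$ is at least $p_i(a)-1/(2d)$. So if $a$ is heavy
at $j$, the probability that none of these neighbours has colour $a$ is at most
$$\prod_{i=1}^j e^{1/(2d)-p_i(a)}\le e^{1/2-\theta}\le \frac{1}{2c}.$$
Hence $x_m$ has a colour that is heavy at $j$ with probability at most $1/2$. Averaging over $m$ proves (2).

\bigskip
Use (2) to choose a path $\nu_1,\ldots,\nu_d$ from the root. Let $S$ be the sum of $p_j(a)$ over all pairs
$(j,a)$ such that $1\le j\le d$ and $a$ is not heavy at $j-1$. Each $j$ contributes at least $1/2$ to $S$, and
each $a$ contributes at most $\theta+1$. Thus $d/2\le c(\theta+1)$, contrary to the choice of $d$. This proves
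\ref{small}.~\bbox

\section{Early and late edges}

We turn to the upper bounds. We shall cut a construction sequence at the moments when parts first contain a
largest clique. This device comes from the proofs of $\chi$-boundedness for twin-width and
merge-width~\cite{twinwidth,bonamygeniet}. First we need a simple observation.

\begin{thm}\label{homogeneous}
At any moment of a construction sequence for $G$, and for any parts $A,B$, the unresolved pairs between $A$ and
$B$ are all edges of $G$ or all non-edges.
\end{thm}
\Proof
Parts are never split, so the first step that resolves one of these pairs resolves them all. This proves
\ref{homogeneous}.~\bbox

Let $G$ have clique number $\omega\ge 2$, and fix a construction sequence for $G$ of radius-one width at most $k$.
Among the sets that are parts at some time, any two are disjoint or nested. Let us call the maximal such sets that
include no clique of size $\omega$ the {\em cells}. The cells partition $V(G)$, and each is eventually merged with
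another part. Number them $W_1,\ldots,W_n$ so that, if $W_i$ is merged at step $t_i$, then $t_1\le\cdots\le t_n$.
We shall use the following several times:
\begin{itemize}
\item if $i\le j$, then at all times before step $t_i$, every part that meets $W_j$ is a subset of $W_j$.
\end{itemize}

A step is {\em early} if it resolves two parts that are subsets of different cells. The {\em early graph} has
vertex set $V(G)$, and $u,v$ are adjacent in it if some early step resolves a part containing $u$ with a part
containing $v$. (It need not be a subgraph of $G$.) The {\em late graph} has vertex set $V(G)$, and its edges are
the edges of $G$ that join different cells and do not belong to the early graph. Thus every edge of $G$ lies
within a cell, or in the early graph, or in the late graph.

The cells can be handled by induction on $\omega$, and the late graph is harmless for every $k$:

\begin{thm}\label{late}
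With notation as above, the late graph has chromatic number at most $k\omega$.
\end{thm}
\Proof
Fix $i$. Let step $t_i$ merge $W_i$ with a part $W'$, and let $P=W_i\cup W'$. By the maximality of $W_i$, there
is a clique $K\subseteq P$ of size $\omega$. Consider the moment just after this step. Let $\mathcal{Q}$ be the
set of parts, different from $P$, that are seen by some vertex of $K$. Then $|\mathcal{Q}|\le (k-1)\omega$.
\\
\\
(1) {\em If $uv$ is an edge of the late graph, with $u\in W_i$ and $v\in W_j$ where $j>i$, then $W_j$ includes
either $W'$ or a member of $\mathcal{Q}$.}
\\
\\
If $v\in P$ then $v\in W'$, and so $W'\subseteq W_j$. Otherwise let $Q$ be the part containing $v$. It was also a
part just before step $t_i$, so $Q\subseteq W_j$. The pair $uv$ is still unresolved, because a step before $t_i$
that resolved it would be early. Since $K$ is a largest clique and $v\notin K$, some $x\in K$ is nonadjacent to
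$v$. By \ref{homogeneous} applied to $P$ and $Q$, the pair $xv$ is resolved, and so $Q\in\mathcal{Q}$. This
proves (1).

\bigskip
By (1), the late graph has edges from $W_i$ to at most $(k-1)\omega+1\le k\omega-1$ of the cells
$W_{i+1},\ldots,W_n$. We can therefore assign one of $k\omega$ colours to each of $W_n,\ldots,W_1$ in turn, so
that cells joined by an edge of the late graph receive different colours. This proves \ref{late}.~\bbox

\section{Width three}

Any failure of $\chi$-boundedness must therefore come from the early graph. When the width is three, that graph
has a very simple structure.

\begin{thm}\label{earlythree}
With notation as in section 4, if $k=3$ then the early graph is four-colourable.
\end{thm}
\Proof
Let $H$ be the early graph; thus each cell is stable in $H$. We say an early step {\em involves} the vertices in
the two parts that it resolves. Vertices involved in no early step are isolated in $H$, and we ignore them. For
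every other vertex $v$, let $\tau(v)$ be the last early step that involves $v$. Let this step resolve $A(v)$ and
$B(v)$, where $v\in A(v)$.

Vertices that are in a common part remain so. Hence all vertices of $A(v)$ have the same last early step and the
same set $A(\cdot)$, and the same is true of all vertices of $B(v)$. Let us call the sets $A(v)$ {\em blocks}.
Distinct blocks are disjoint, and $\tau$ is constant on each. If $A=A(v)$ is a block, then $B(v)$ depends only on
$A$, and is included in a block $A^+\ne A$.
\\
\\
(1) {\em The blocks can be coloured with two colours so that $A$ and $A^+$ have different colours, for every
block $A$.}
\\
\\
We have $\tau(A^+)\ge\tau(A)$. If equality holds, then $A,A^+$ are the two parts resolved at step $\tau(A)$, and
so $(A^+)^+=A$. Consider the simple graph in which each block $A$ is adjacent to $A^+$. Along any cycle of this
graph, in one of its two directions, every block $A$ would be followed by $A^+$. Then $\tau$ would be constant on
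the cycle, and the cycle would have only two vertices, which is impossible. So the graph is a forest. This
proves (1).

\bigskip
Let $X$ be the set of vertices $v$ that have an $H$-neighbour $u$ with $\tau(u)<\tau(v)$.
\\
\\
(2) {\em Let $vw\in E(H)$ with $\tau(v)\le\tau(w)$. If either $v\in X$ or $\tau(v)=\tau(w)$, then $w\in B(v)$.}
\\
\\
Certainly $w\notin A(v)$, because $A(v)$ is a subset of a cell. If $\tau(v)=\tau(w)$ then $w$ is involved in step
$\tau(v)$, and so $w\in B(v)$.

We may therefore assume that $v$ has an $H$-neighbour $u$ with $\tau(u)<\tau(v)$. Just after step $\tau(v)$, let
$U$ and $Q$ be the parts containing $u$ and $w$ respectively. All edges of $H$ incident with $v$ have been
resolved by then, so $v$ sees each of $A(v),B(v),U,Q$. Every vertex of $A(v)\cup B(v)$ is involved in step
$\tau(v)$, and every vertex of $Q$ is involved in step $\tau(w)$. Since $u$ is involved in neither step, $U$ is
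different from $A(v)$, $B(v)$ and $Q$. But $v$ sees at most three parts, and $Q\ne A(v)$; so $Q=B(v)$. This
proves (2).

\bigskip
Now label each vertex $v$ with the colour given to $A(v)$ in (1), together with whether or not $v\in X$. Let
$vw\in E(H)$, with $\tau(v)\le \tau(w)$. If (2) applies, then $A(w)=A(v)^+$, and the labels of $v,w$ differ. If it
does not, then $v\notin X$ and $\tau(v)<\tau(w)$; so $w\in X$, and again the labels differ. This proves
\ref{earlythree}.~\bbox

\noindent{\bf Proof of \ref{three}.}\ \
We use induction on $\omega$, and the result is clear when $\omega=1$. For $\omega\ge 2$, take a construction
sequence of radius-one width at most three. By induction, each cell induces a subgraph with chromatic number at
most $12^{\omega-2}(\omega-1)!$. The late graph is $3\omega$-colourable by \ref{late}, and the early graph is
four-colourable by \ref{earlythree}. Giving each vertex the triple of its colours in these three colourings, we
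obtain a colouring of $G$ with at most $12^{\omega-1}\omega!$ colours. This proves \ref{three}.~\bbox

\section{Fractional colouring}

For larger width, the early graph may have large chromatic number, but its fractional chromatic number remains
small.

\begin{thm}\label{earlyfrac}
With notation as in section 4, the early graph has fractional chromatic number at most $ek$.
\end{thm}
\Proof
Let $H$ be the early graph. For $v\in W_i$, let $F(v)$ be the set of $j>i$ such that $v$ has an $H$-neighbour in
$W_j$. Just before step $t_i$, all edges of $H$ incident with $v$ have been resolved. At that moment $v$ sees
$W_i$, and also a part included in $W_j$ for each $j\in F(v)$. Hence $|F(v)|\le k-1$.

Choose $I\subseteq\{1,\ldots,n\}$ at random, including each index independently with probability $1/k$. Let $S$
be the set of vertices $v$ such that the index of the cell containing $v$ belongs to $I$, and
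$F(v)\cap I=\emptyset$. Then $S$ is stable in $H$, and it contains each vertex with probability at least
$(1/k)(1-1/k)^{k-1}\ge 1/(ek)$. This proves \ref{earlyfrac}.~\bbox

\noindent{\bf Proof of \ref{fractional}.}\ \
Again we use induction on $\omega$, and may assume that $\omega\ge 2$. Choose the following independently:
\begin{itemize}
\item a random stable set of $G$ within each cell, given by the inductive hypothesis; let $S_1$ be their union;
\item a uniformly random colour class $S_2$ of a $k\omega$-colouring of the late graph, given by \ref{late}; and
\item a random stable set $S_3$ of the early graph, given by \ref{earlyfrac}.
\end{itemize}
Then $S_1\cap S_2\cap S_3$ is stable in $G$, and it contains each vertex with probability at least the reciprocal
of
$$(ek^2)^{\omega-2}(\omega-1)!\cdot k\omega\cdot ek=(ek^2)^{\omega-1}\omega!.$$
This proves \ref{fractional}.~\bbox

\noindent{\bf Proof of \ref{growth}.}\ \
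Let $G$ be triangle-free, with $|G|\le n$ and $\mw_1(G)\le 4$. By \ref{fractional}, $\chi_f(G)\le 32e<87$. Take
$\lfloor 87\ln n\rfloor+1$ independent copies of the corresponding random stable set. Each vertex is missed by all
of them with probability less than $1/n$, so with positive probability they cover $V(G)$. This gives the upper
bound.

For the lower bound, let $d(c)=\lfloor 2c(\ln(2c)+2)\rfloor+1$ and $N(c)=(2d(c)+1)^{2d(c)^3}$. If $D$ is the graph
given by \ref{small} with $d=d(c)$, then $|\delta(D)|\le N(c)$. So \ref{arcfacts} and \ref{thinwidth} imply that
$h(N(c))\ge\log_2 c$. Given a large $n$, choose $c$ maximum with $N(c)\le n$. Then
$$\log_2\log_2 n\le \log_2\log_2 N(c+1)=(3+o(1))\log_2 c\le (3+o(1))h(n).$$
This proves \ref{growth}.~\bbox

Two quantitative questions remain. We have not determined the order of growth of $h(n)$, and we do not know
whether the bound in \ref{three} can be replaced by a polynomial in $\omega$.

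\end{document}
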